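\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\E}{\mathcal E}

\begin{document}

\begin{center}{\Large\bf A Short Proof that Homogeneity Implies Tameness}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Introduction}
\bigskip

In what follows $k$ is an algebraically closed field and $\Lambda$ is a
finite-dimensional $k$-algebra with identity. Apart from bimodules, all modules
are left modules of finite dimension over $k$. Maps are composed from right to
left. We put $S=k\langle x,y\rangle$, and $\tau=DTr$ denotes the
Auslander--Reiten translation.

We first recall the two representation types.

\medskip

{\bf Definition 1} \cite{D,CB,DS}\, Call $\Lambda$ {\it tame} when each $d\geqslant1$
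admits finitely many algebras $R_i=k[x,\phi_i(x)^{-1}]$ and
$\Lambda$-$R_i$-bimodules $T_i$, free of finite rank over $R_i$, such that the
modules $T_i\otimes_{R_i}R_i/(x-\lambda)^m$, with $\phi_i(\lambda)\ne0$ and
$m\geqslant1$, represent all but finitely many isomorphism classes of
indecomposable $\Lambda$-modules of dimension at most $d$.

\medskip

{\bf Definition 2} \cite{D,CB}\, Call $\Lambda$ {\it wild} when there is a
$\Lambda$-$S$-bimodule $T$, free of finite rank over $S$, such that the functor
$F=T\otimes_S-$ sends indecomposable modules to indecomposable modules, and
$FV\cong FV'$ implies $V\cong V'$.

\medskip

An indecomposable module $M$ with $\tau M\cong M$ is called {\it homogeneous}. The
category $\md\Lambda$ is {\it homogeneous} if no dimension contains infinitely
many isomorphism classes of non-homogeneous indecomposable modules. Two classical
theorems relate these notions.

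\smallskip

(D)\, {\it If $\Lambda$ is not tame, then it is wild} (Drozd \cite{D}, see also \cite{CB}).

(CB)\, {\it If $\Lambda$ is tame, then $\md\Lambda$ is homogeneous}
(Crawley-Boevey \cite[Theorem D]{CB}).

\smallskip

Crawley-Boevey conjectured the converse of (CB). Its analogue for layered bocses
is false \cite{BCLZ}. For algebras it was established by Zhang and Xu
\cite{ZX1,ZX2}, through a long analysis of reductions of matrix bimodule problems.
Recently Chen, Chen, Wen and Xia \cite{CCWX} gave a much shorter proof, which
compares a linear upper bound with a quadratic lower bound for a space of
self-extensions. To obtain the upper bound they extend scalars to the separable
closure of a rational function field and argue by induction on dimension, using
Auslander--Reiten duality, generic freeness, and specialization to a square-zero
extension of $k$. The aim of this note is a simpler proof of the same theorem.

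\medskip

{\bf Main Theorem 3}\, {\it The algebra $\Lambda$ is tame if and only if
$\md\Lambda$ is homogeneous.}

\medskip

As in \cite{ZX1} and \cite{CCWX}, we quote (D) and (CB), so the task is to show
that a wild algebra is not homogeneous. The key observation is that every
indecomposable module $M$ has a power $M^m$ whose quotient by a suitable {\it cyclic}
submodule has no homogeneous direct summand. The linear upper bound can be read
off from this one exact sequence (Section 1). The quadratic lower bound is a
computation with $2\times2$ block matrices (Section 2). There is no induction, no
matrix reduction and no change of the ground field. From Auslander--Reiten theory
we need only the existence of almost split sequences.

Several ingredients are not new. The plan of comparing two such bounds on
self-extensions appears earlier in \cite{CCWX}. The map $\Lambda\to M^m$ used below
is the minimal left $\add M$-approximation of Auslander and Smal\o\ \cite{AS}, and
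the diagram chase in Proposition 1.1.3 is an instance of Auslander's defect formula
\cite[Section IV.4]{ARS}, proved here directly. Factoring out a cyclic submodule
adds a column to a presentation matrix, and in this respect it resembles the
bordered matrices of \cite[Section 5]{ZX1}. The degeneration in Proposition 2.1.1
is a standard device from the geometry of modules.

\bigskip
\bigskip
\centerline{\bf 1 Self-extensions of an Indecomposable Module}
\bigskip

In this section $\Lambda$ is arbitrary, $\ell=\dim\Lambda$, and $M$ is an
indecomposable $\Lambda$-module of dimension $d$. We attach to $M$ a module $X$
without homogeneous summands, and then bound the space of self-extensions of $M$
that are killed by all maps to $X$.

\bigskip
\noindent{\bf \S 1.1 A factor module without homogeneous summands}
\bigskip

We use the following fact \cite[Section V.1]{ARS}. For every indecomposable
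non-projective module $Y$ there is an almost split sequence
$$0\longrightarrow\tau Y\stackrel{\alpha}{\longrightarrow}Z
\stackrel{\beta}{\longrightarrow}Y\longrightarrow0.\eqno{(1.1\mbox{-}1)}$$
It does not split, and every map to $Y$ that is not a split epimorphism factors
through $\beta$. A homogeneous module is not projective, since $\tau$ vanishes on
projective modules.

\medskip

{\bf Construction 1.1.1}\, Choose elements $u_1,\dots,u_m$ that generate $M$ as a
module over the local algebra $\End_\Lambda(M)$, with $m$ as small as possible.
Then $1\leqslant m\leqslant d$. Put $u=(u_1,\dots,u_m)\in M^m$, $L=\Lambda u$ and
$X=M^m/L$. This gives an exact sequence
$$0\longrightarrow L\longrightarrow M^m\stackrel{\pi}{\longrightarrow}X
\longrightarrow0,\qquad \dim L\leqslant\ell,\quad\dim X\leqslant d^2.
\eqno{(1.1\mbox{-}2)}$$

\medskip

{\bf Lemma 1.1.2}\, (i)\, {\it If $Q$ is a quotient of a power of $M$, then every
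element of $Q$ equals $h(u)$ for some homomorphism $h:M^m\to Q$.}

(ii)\, {\it If $Y$ is indecomposable and $p:M^m\to Y$ is a split epimorphism, then
$p(u)\ne0$.}

\smallskip

{\bf Proof}\, (i)\, Lift the given element to $(v_1,\dots,v_s)\in M^s$, and write
$v_i=\sum_jf_{ij}(u_j)$ with $f_{ij}\in\End_\Lambda(M)$. Take for $h$ the map
$(f_{ij}):M^m\to M^s$ followed by the surjection onto $Q$.

(ii)\, By the Krull--Schmidt theorem we may assume $Y=M$. Let $p_1,\dots,p_m$ be
the components of $p$, and $s_1,\dots,s_m$ those of a section. Since
$\sum_ip_is_i=1$ and $\End_\Lambda(M)$ is local, some $p_i$ is invertible. If
$p(u)=0$, then $u_i=-\sum_{j\ne i}p_i^{-1}p_j(u_j)$, against the minimality of $m$.
\hfill$\Box$

\medskip

{\bf Proposition 1.1.3}\, {\it No indecomposable direct summand of $X$ is
homogeneous.}

\smallskip

{\bf Proof}\, Suppose that $q:X\to Y$ is a split epimorphism onto a homogeneous
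module $Y$, and take the sequence (1.1-1). The map $q\pi$ kills $u$, so by Lemma
1.1.2 (ii) it is not a split epimorphism. Hence $q\pi=\beta g$ for some
$g:M^m\to Z$.

As $\beta g(u)=0$, the element $g(u)$ lies in $\alpha(\tau Y)$. Now $\tau Y\cong Y$
is a quotient of $M^m$, so Lemma 1.1.2 (i) gives $h:M^m\to\tau Y$ with
$\alpha h(u)=g(u)$. Thus $g-\alpha h$ vanishes on $L=\Lambda u$, and
$g-\alpha h=g'\pi$ for some $g':X\to Z$. Then $\beta g'\pi=\beta g=q\pi$, whence
$\beta g'=q$. Since $q$ is a split epimorphism, so is $\beta$, a contradiction.
\hfill$\Box$

\bigskip
\noindent{\bf \S 1.2 A linear upper bound}
\bigskip

We now introduce the space whose dimension will be estimated from both sides.

\medskip

{\bf Definition 1.2.1}\, For modules $U$ and $N$ over a $k$-algebra, let
$$\E(U,N)=\{\xi\in\Ext^1(U,U)\mid f_*\xi=0\mbox{ for all }f:U\to N\},$$
where $f_*\xi\in\Ext^1(U,N)$ is the pushout of $\xi$ along $f$.

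\medskip

This is a subspace of $\Ext^1(U,U)$, and
$\E(U,N\oplus N')=\E(U,N)\cap\E(U,N')$. Let $\xi$ be the class of
$0\to U\to W\to U\to0$. In the exact sequence
$$0\to\Hom(U,N)\to\Hom(W,N)\to\Hom(U,N)\to\Ext^1(U,N)$$
the last map is $f\mapsto f_*\xi$. Therefore
$$\xi\in\E(U,N)\iff\dim\Hom(W,N)\geqslant2\dim\Hom(U,N).\eqno{(1.2\mbox{-}1)}$$
Taking $N=U$ and $f=1_U$, we see in particular that $W\cong U\oplus U$ forces $\xi=0$.

\medskip

{\bf Proposition 1.2.2}\, {\it Let $N$ be a $\Lambda$-module such that every
non-homogeneous indecomposable module of dimension at most $d^2$ is isomorphic to a
direct summand of $N$. Then $\dim\E(M,N)\leqslant\ell^2d$.}

\smallskip

{\bf Proof}\, By Proposition 1.1.3, every indecomposable summand of $X$ is
isomorphic to a summand of $N$. So $\E(M,N)\subseteq\E(M,X)$. The sequence (1.1-2)
gives an exact sequence
$$\Ext^1_\Lambda(M,L)\longrightarrow\Ext^1_\Lambda(M,M^m)
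\stackrel{\pi_*}{\longrightarrow}\Ext^1_\Lambda(M,X).$$
Let $\iota:M\to M^m$ be the inclusion of the first summand. Then $\iota_*$ is
injective, and it maps $\E(M,X)$ into the kernel of $\pi_*$, because
$(\pi\iota)_*\xi=0$ for $\xi\in\E(M,X)$. Hence
$\dim\E(M,N)\leqslant\dim\Ext^1_\Lambda(M,L)$.

Finally, let $K$ be the kernel of a surjection $\Lambda^d\to M$. Then
$\Ext^1_\Lambda(M,L)$ is a quotient of $\Hom_\Lambda(K,L)$, whose dimension is at
most $\dim K\cdot\dim L\leqslant\ell d\cdot\ell$. \hfill$\Box$

\bigskip
\bigskip
\centerline{\bf 2 Non-homogeneity of Wild Algebras}
\bigskip

In this section we show that Proposition 1.2.2 is incompatible with a wild algebra
being homogeneous. Until the end of Theorem 2.2.1, $\Lambda$ is wild, $T$ and $F$
are as in Definition 2, and $r$ is the rank of $T$ over $S$.

\bigskip
\noindent{\bf \S 2.1 A quadratic lower bound}
\bigskip

The functor $F$ is exact and $k$-linear. A basis of $T$ over $S$ identifies $FV$
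with $V^r$, and each $a\in\Lambda$ then acts through an $r\times r$ matrix over $S$
that does not depend on $V$. So the matrix entries of $a$ on $FV$ are polynomials
in those of $x$ and $y$ on $V$.

\medskip

{\bf Proposition 2.1.1}\, {\it For every $\Lambda$-module $N$ and every
$n\geqslant1$, there is an indecomposable $\Lambda$-module $M$ of dimension $rn$ with
$\dim\E(M,N)\geqslant n^2-n$.}

\smallskip

{\bf Proof}\, Let $J$ be the nilpotent Jordan block of size $n$. For $B\in M_n(k)$,
let $V_B$ be the $S$-module $k^n$ on which $x$ acts as $J$ and $y$ as $B$. It is
indecomposable, being so over $k[x]$. Choose $B$ such that
$e=\dim\Hom_\Lambda(FV_B,N)$ is as small as possible, and put $M=FV_B$. This module
is indecomposable of dimension $rn$.

For $C\in M_n(k)$ and $t\in k$, let $W_{C,t}$ be the $S$-module $k^n\oplus k^n$
given by
$$x\mapsto\begin{pmatrix}J&0\\0&J\end{pmatrix},\qquad
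y\mapsto\begin{pmatrix}B&C\\0&B+tC\end{pmatrix}.$$
For $t=0$ we get an exact sequence
$$0\longrightarrow V_B\longrightarrow W_{C,0}\longrightarrow V_B\longrightarrow0,
\eqno{(2.1\mbox{-}1)}$$
whose class depends linearly on $C$. Applying $F$, we obtain a linear map
$M_n(k)\to\Ext^1_\Lambda(M,M)$, $C\mapsto\xi_C$. It suffices to prove two assertions.

\smallskip

(i)\, {\it Every $\xi_C$ lies in $\E(M,N)$.} For $t\ne0$, the module $W_{C,t}$ is
the direct sum of its submodules $\{(v,0)\mid v\in k^n\}\cong V_B$ and
$\{(v,tv)\mid v\in k^n\}\cong V_{B+tC}$. By the choice of $B$,
$$\dim\Hom_\Lambda(FW_{C,t},N)\geqslant2e\qquad(t\ne0).$$
This Hom space is the solution space of a homogeneous linear system whose
coefficients are polynomials in $t$. A minor of the system that vanishes for all
$t\ne0$ also vanishes at $t=0$, since $k$ is infinite. So the inequality holds for
$t=0$ too, and (1.2-1) gives $\xi_C\in\E(M,N)$.

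\smallskip

(ii)\, {\it The kernel of $C\mapsto\xi_C$ has dimension at most $n$.} If $\xi_C=0$,
then $FW_{C,0}\cong F(V_B\oplus V_B)$, so $W_{C,0}\cong V_B\oplus V_B$ by
Definition 2. By the observation after (1.2-1), the sequence (2.1-1) splits. A
section has the form $v\mapsto(Pv,v)$, where $PJ=JP$ and $C=PB-BP$. The matrices
$P$ commuting with $J$ form a space of dimension $n$, and the assertion follows.
\hfill$\Box$

\bigskip
\noindent{\bf \S 2.2 The proof of the main theorem}
\bigskip

It remains to compare the two bounds.

\medskip

{\bf Theorem 2.2.1}\, {\it Let $\Lambda$ be wild of dimension $\ell$, and put
$n=r\ell^2+2$. Then there are infinitely many isomorphism classes of
non-homogeneous indecomposable $\Lambda$-modules of dimension at most $(rn)^2$. In
particular, $\md\Lambda$ is not homogeneous.}

\smallskip

{\bf Proof}\, Suppose there are only finitely many, and let $N$ be the direct sum
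of one module from each class. Take $M$ as in Proposition 2.1.1, and apply
Proposition 1.2.2 with $d=rn$. We get
$$n(n-1)\leqslant\dim\E(M,N)\leqslant\ell^2rn=n(n-2),$$
which is impossible. So there are infinitely many classes, and infinitely many of
them have the same dimension. \hfill$\Box$

\medskip

{\bf Proof of Main Theorem 3}\, If $\Lambda$ is tame, then $\md\Lambda$ is
homogeneous by (CB). If $\Lambda$ is not tame, then it is wild by (D), and
$\md\Lambda$ is not homogeneous by Theorem 2.2.1. \hfill$\Box$

\medskip

{\bf Remark 2.2.2}\, (i)\, The proof of Proposition 1.1.3 uses only that $Y$ is
non-projective and that $\tau Y$ is a quotient of a power of $Y$. There are only
finitely many indecomposable projective modules. So the same argument shows that a
wild algebra has, in some dimension, infinitely many pairwise non-isomorphic
indecomposable modules $Y$ such that $\tau Y$ is not even a quotient of a power of $Y$.

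(ii)\, The dimension bound in Theorem 2.2.1 is weaker than the bound $r^2$ of
\cite[Theorem 1.1]{CCWX}. No such bound is needed for Main Theorem 3.

\end{document}
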